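\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\title[Shafarevich's gap]{Commutative algebras of class two: closing Shafarevich's gap for many generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the commutative associative algebras $N$ over $\C$ with $N^3=0$,
$\dim N/N^2=d$ and $\dim N^2=r$. In 1990 Shafarevich studied when they form an
irreducible component of the variety of commutative associative algebras, leaving open
the interval $(d-1)(d-2)/6+2<r<(d^2-1)/3$. We prove that for $d\geq 1200$ they
form a component throughout this interval. In particular we obtain generically
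reduced components of the Hilbert scheme of points, up to the largest $r$ for which this
is possible.
\end{abstract}

\maketitle

\section{Introduction}

The commutative associative products on $\C^n$ form an affine variety $\cC_n$.
Its points are the Novikov algebras with abelian Lie algebra. After adjoining a one they
are also the coordinate rings of finite schemes, so the irreducible components
of $\cC_n$ are closely related to those of the Hilbert schemes of points. We refer to
\cite{JEL2} for a survey of this subject and its open problems.

We say that a commutative associative algebra $N$ has \emph{type} $(d,r)$ if $N^3=0$,
$\dim N/N^2=d$ and $\dim N^2=r$. Let $V$ be a vector space of dimension $d$, and $S$ its
symmetric algebra. The algebras of type $(d,r)$ are the algebras
$V\oplus S^2V/Q$, where $Q\subset S^2V$ has codimension $r$. Their closure
is an irreducible subvariety $\cA_{d,r}$ of $\cC_{d+r}$. Similarly, we let $\cH_{d,r}$ be the
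closure of the set of translates of the ideals $Q+S^{\geq 3}V$, in the Hilbert scheme of
ideals of $S$ of colength $1+d+r$.

Iarrobino and Emsalem \cite{IE} discovered that $\cH_{4,3}$ is a component; see also
\cite{CEVV}. Shafarevich \cite{SHA} proved that $\cA_{d,r}$ is a component if
$3\leq r\leq (d-1)(d-2)/6+2$ and $(d,r)\neq(5,4)$. He also showed that it is not one if $r=1,2$ or
$r>(d^2-1)/3$. The interval
\begin{equation}\label{gap}
\frac{(d-1)(d-2)}{6}+2<r<\frac{d^2-1}{3}
\end{equation}
is known as Shafarevich's gap. It contains about a third of all possible values of $r$. We
recall that Anan'in obtained results for part of it; we have not been able to
consult that work, and we do not use it. As far as we know, the whole interval has not been
treated for large $d$. We prove the following.

\begin{thm}\label{main}
Let $d\geq 1200$ and $d(d-3)/6\leq r<(d^2-1)/3$. Then $\cA_{d,r}$ is an irreducible
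component of $\cC_{d+r}$, and $\cH_{d,r}$ is a generically reduced irreducible component of
the Hilbert scheme.
\end{thm}

This covers all of (\ref{gap}). The upper bound cannot be improved, as we explain at the end
of Section \ref{sec:proof}.

Our approach resembles the idea behind the classification of Novikov algebras by Burde and
de Graaf \cite{BG}. They fix a part of the product, namely the commutator. A quadratic identity
then becomes a linear system for the remaining part, and its solutions are compared under a group action.
We fix the part $S^2V\to S^2V/Q$ of the product. Associativity gives a linear system for the
first order deformations that lower the degree, and we must show that all its solutions come
from the group of translations. This criterion for a component goes back to \cite{IE} and \cite{SHA};
in \cite{JEL1} it is called having trivial negative tangents.

There is one vector equation for each linear syzygy of $Q$. At the top of
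(\ref{gap}) a general $Q$ has barely enough syzygies, and we cannot write them down. In
Section \ref{sec:method} we give a criterion which allows us to replace them by the same number
of freely chosen syzygies of a degenerate space $Q$. In Section \ref{sec:blocks} we solve the
linear system for spaces $Q$ with a block decomposition. Section \ref{sec:cubics} provides
the syzygies needed to apply the criterion, and Section \ref{sec:proof} completes the proof.
No computer calculations are used.

Finally we mention what is not done here. We do not treat the finitely many pairs $(d,r)$ in
(\ref{gap}) with $d<1200$. We have not tried to optimise this constant, but some lower bound is
needed (Example \ref{exa:count}). Also, the value $r=(d^2-1)/3$ lies just outside
(\ref{gap}), and we do not decide whether it gives a non-reduced component.

\section{Deforming algebras with given quadratic relations}\label{sec:method}

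A statement holds for a \emph{general} point of an irreducible variety if it holds on a
nonempty open subset. An upper bound for the dimension of the kernel of a map of vector bundles
is an open condition, and so is surjectivity. Hence such a condition can be checked at a single
point. Finitely many conditions can be checked at different points. We use this throughout.

Set $q=d(d+1)/2-r$, and let $G$ be the Grassmannian of $q$-dimensional subspaces of $S^2V$.
Let $\pi:V\otimes S^2V\to S^3V$ be the multiplication. A subspace $Q\subset S^2V$ is called
\emph{generating} if $VQ=S^3V$. The generating subspaces form an open subset $G^0$ of $G$.
The elements of
$$Z(Q)=(V\otimes Q)\cap\ker\pi$$
are the \emph{syzygies} of $Q$. Over $G^0$ the spaces $Z(Q)$ form a vector bundle.

Write $W=S^2V/Q$. For a linear map $\varphi:Q\to V$ and $s=\sum_i v_i\otimes g_i\in Z(Q)$ set
$$E_\varphi(s)=\sum_i v_i\varphi(g_i)+Q\in W.$$
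We are interested in the linear equations $E_\varphi(s)=0$, with $\varphi$ as the unknown. For
$\xi\in V^*$ let $\partial_\xi$ be the corresponding derivation of $S$. Applying it to
$\sum_i v_ig_i=0$ we see that $\partial_\xi|_Q$ solves all these equations. These solutions are called
\emph{trivial}.

\begin{lem}\label{lem:tangent}
Let $q\geq2$. Suppose that for some $Q\in G^0$ the solutions of $E_\varphi(s)=0$, $s\in Z(Q)$,
form a space of dimension at most $d$. Then $\cH_{d,r}$ is a generically reduced component of the
Hilbert scheme, and $\cA_{d,r}$ is a component of $\cC_{d+r}$.
\end{lem}

\begin{proof}
If $\partial_\xi Q=0$, then all elements of $Q$ vanish at $\xi$. As $Q$ is generating, this
forces $\xi=0$. So the trivial solutions have dimension $d$, and there are no others.

The ideal $I=Q+S^{\geq3}V$ is generated by $Q$. The tangent space to the Hilbert scheme at $I$
is $\Hom_S(I,S/I)$. It is graded, with nonzero parts only in degrees $0,-1,-2$. The part of degree $0$
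embeds in $\Hom(Q,W)$. An element of degree $-1$ restricts to a solution $\varphi$, so this
part has dimension $d$.

Suppose that $\varphi_0:Q\to\C$ is the restriction of a nonzero element of
degree $-2$. The maps $v\varphi_0$, $v\in V$, form a $d$-dimensional space of solutions. So
every $\partial_\xi|_Q$ has this form, and vanishes on $\ker\varphi_0$. This is impossible, as
$\ker\varphi_0\neq0$.

Hence the tangent space has dimension at most $qr+d=\dim\cH_{d,r}$,
which proves the first statement.

It follows that there is a nonempty open subset $\mathcal U$ of the Hilbert scheme, stable under
translations, all of whose points are translates of ideals $Q'+S^{\geq3}V$ with $Q'\in G$.
Consider the open set of $N\in\cC_{d+r}$ that are generated by the first $d$ basis vectors.
Sending $N$ to the kernel of $S\to\C\oplus N$ defines a morphism from this set to the Hilbert
scheme. The preimage of $\mathcal U$ is open and nonempty. For $N$ in it, $\C\oplus N$ is local,
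so $N$ is its maximal ideal and has type $(d,r)$. Thus $\cA_{d,r}$ contains a nonempty open
subset of $\cC_{d+r}$.
\end{proof}

We use the following theorem of Hochster and Laksov \cite{HL}: for general $Q\in G$ the map
$V\otimes Q\to S^3V$ is injective or surjective. Note that
\begin{equation}\label{qbound}
r<\frac{d^2-1}{3}\quad\text{if and only if}\quad q>\frac{(d+1)(d+2)}{6}=\frac{\dim S^3V}{d}.
\end{equation}

\begin{ex}\label{exa:count}
Let $d=r=4$. Then a general $Q$ has $\dim Z(Q)=4$. We get $16$ scalar equations in $24$
unknowns, so there are nontrivial solutions.

Now let $d$ be large and let $r$ be the largest integer in (\ref{gap}). There are about $d^3/6$
unknowns, and a syzygy gives about $d^2/3$ scalar equations. So about $d/2$ syzygies are needed.
A general $Q$ has $\dim Z(Q)=2d/3$ if $3$ divides $d$, and $\dim Z(Q)=d$ otherwise.
\end{ex}

A space $Q$ that is not generating has more syzygies, but these need not survive when $Q$ is
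deformed. The next lemma says when any $\sigma$ of them do. For $\lambda\in Q^*$ and
$s=\sum_i v_i\otimes g_i\in V\otimes Q$ we write $\lambda(s)=\sum_i\lambda(g_i)v_i\in V$.

\begin{lem}\label{lem:exchange}
Let $Q\in G$ and $s_1,\ldots,s_\sigma\in Z(Q)$. Suppose that the following hold.
\begin{enumerate}
\item There is a $Q'\in G^0$ with $s_1,\ldots,s_\sigma\in Z(Q')$.
\item If $F_1,\ldots,F_\sigma\in(S^3V)^*$ vanish on $VQ$, and
$\sum_jF_j(\lambda(s_j)a)=0$ for all $\lambda\in Q^*$ and $a\in S^2V$, then all $F_j$ are zero.
\item There are $s_1',\ldots,s_\sigma'\in Z(Q)$ such that the equations
$E_\varphi(s_j')=0$ have only trivial solutions.
\end{enumerate}
Then some element of $G^0$ satisfies the hypothesis of Lemma \ref{lem:tangent}.
\end{lem}

\begin{proof}
Let $\mathcal E$ be the vector bundle over $G$ with fibre $(V\otimes R)^\sigma$ over $R$. Let
$\Pi:\mathcal E\to(S^3V)^\sigma$ be induced by $\pi$, and set $X=\Pi^{-1}(0)$. The part $X^0$ of
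$X$ over $G^0$ is a vector bundle over $G^0$. It is irreducible and open in $X$, so its closure
$X'$ is a component of $X$.

Write $\mathbf s=(s_1,\ldots,s_\sigma)$ and $\mathbf s'=(s_1',\ldots,s_\sigma')$. The points
$(R,\mathbf s)$ with $R\supset Q\cap Q'$ form an irreducible subset of $X$. By (1) it meets $X^0$.
So it lies in $X'$, and in particular $(Q,\mathbf s)\in X'$.

Next we show that the differential of $\Pi$ at $(Q,\mathbf s)$ is surjective. By varying the $s_j$
in $V\otimes Q$ we see that its image contains $(VQ)^\sigma$. Let $\lambda\in Q^*$, extended
to $S^2V$, and let $a\in S^2V$. Move $Q$ and the $s_j$ by the linear maps $g\mapsto g+t\lambda(g)a$.
Differentiating at $t=0$ shows that the image also contains $(\lambda(s_j)a)_j$. By (2) these
elements span $(S^3V)^\sigma$.

So $X$ is smooth at $(Q,\mathbf s)$, and $X'$ is the only component through this point. The
linear space $\{Q\}\times Z(Q)^\sigma\subset X$ passes through it, and therefore lies in $X'$. Hence
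$(Q,\mathbf s')\in X'$.

Finally, consider the points of $X'$ at which the $\sigma$ equations have a solution
space of dimension at most $d$. They form an open set, which is nonempty by (3). So this set meets $X^0$.
\end{proof}

So near the top of (\ref{gap}) we have two tasks:
\begin{itemize}
\item Find a $Q$ for which about $d/2$ syzygies leave only the trivial solutions.
\item Find at least as many syzygies of this $Q$ that satisfy (1) and (2) of
Lemma \ref{lem:exchange}.
\end{itemize}
The two sets of syzygies need not be related.

\section{Algebras with a block decomposition}\label{sec:blocks}

Write $d=3m+e$ with $e\in\{3,4,5\}$, and decompose
$$V=V_\infty\oplus\bigoplus_{\alpha\in\Z/m}V_\alpha,$$
where $\dim V_\infty=e$ and the other blocks have dimension $3$. Unless stated otherwise,
Greek indices run over $\Z/m\cup\{\infty\}$. We set $d_\alpha=\dim V_\alpha$. Note that
$d_\alpha d_\beta$ is divisible by $3$ if $\alpha\neq\beta$. In this section we consider spaces
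\begin{equation}\label{blockQ}
Q=\bigoplus_\alpha S^2V_\alpha\oplus\bigoplus_{\{\alpha,\beta\}}Q_{\alpha\beta},\qquad
Q_{\alpha\beta}\subset V_\alpha V_\beta,\qquad \dim Q_{\alpha\beta}\leq\tfrac23d_\alpha d_\beta.
\end{equation}
The second sum is over unordered pairs of distinct indices. The dimensions of the
$Q_{\alpha\beta}$ are prescribed, and the $Q_{\alpha\beta}$ are general subspaces of these dimensions.
Then $W$ is the direct sum of the spaces $W_{\alpha\beta}=V_\alpha V_\beta/Q_{\alpha\beta}$. We write
$\varphi_\gamma$ for the component of $\varphi:Q\to V$ in $V_\gamma$.

There are two kinds of obvious syzygies, which we call \emph{block syzygies}. Firstly, there is the
kernel $Z_\alpha$ of $V_\alpha\otimes S^2V_\alpha\to S^3V_\alpha$. It has dimension $8$, $20$ or $40$
for $d_\alpha=3,4,5$. Secondly, let $w\in V_\alpha$ and $g=\sum_kx_ky_k\in Q_{\alpha\beta}$, with
$x_k\in V_\alpha$, $y_k\in V_\beta$. Then we have the syzygy
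$$\rho(w\otimes g)=w\otimes g-\sum_ky_k\otimes wx_k.$$
We extend $\rho$ linearly to $V_\alpha\otimes Q_{\alpha\beta}$.

\begin{lem}\label{lem:support}
Let $Q$ be general of the form (\ref{blockQ}), and suppose that $E_\varphi$ vanishes on $Z_\alpha$.
\begin{enumerate}
\item We have $\varphi(S^2V_\alpha)\subset V_\alpha$.
\item If $E_\varphi$ also vanishes on $\rho(V_\alpha\otimes Q_{\alpha\beta})$, then
$\varphi(Q_{\alpha\beta})\subset V_\alpha+V_\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\gamma\neq\alpha$. We claim that a linear map $L:V_\alpha\to V_\gamma$ with
$$xL(x')-x'L(x)\in Q_{\alpha\gamma}\quad\text{for all }x,x'\in V_\alpha$$
is zero. This is an open condition on $Q_{\alpha\gamma}$, inherited by subspaces. So one example of
dimension at least $\frac23d_\alpha d_\gamma$ suffices.

First let $V_\alpha$ have basis $x_0,x_1,x_2$. Choose endomorphisms $M_0=1,M_1,M_2$ of $V_\gamma$
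such that $M_1M_2-M_2M_1$ is invertible. For instance, take a diagonal matrix with distinct entries and a
cyclic shift. Let $Q_{\alpha\gamma}$ be the kernel of the map $x_iz\mapsto M_iz$. With $z_i=L(x_i)$ the
condition reads $M_iz_j=M_jz_i$. Hence $z_j=M_jz_0$ and $(M_1M_2-M_2M_1)z_0=0$. So $L=0$.

If $d_\alpha>3$ then $d_\gamma=3$, and we compose the previous map with a surjection
$p:V_\alpha\to\C^3$. The kernel has dimension $3d_\alpha-3\geq2d_\alpha$. Now $L$ vanishes on every
complement of $\ker p$, so again $L=0$. This proves the claim.

For (1) take the component in $W_{\alpha\gamma}$ of the equation
$E_\varphi(x\otimes x'x''-x'\otimes xx'')=0$. The claim, applied to $L(x)=\varphi_\gamma(xx'')$, gives
$\varphi_\gamma(S^2V_\alpha)=0$.

For (2) let $\gamma\neq\alpha,\beta$. By (1), the component of $E_\varphi(\rho(w\otimes g))$ in
$W_{\alpha\gamma}$ is the class of $w\varphi_\gamma(g)$. So $V_\alpha\varphi_\gamma(g)\subset Q_{\alpha\gamma}$.
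Apply the claim to $L(x)=\xi(x)\varphi_\gamma(g)$, with $0\neq\xi\in V_\alpha^*$.
\end{proof}

\begin{lem}\label{lem:all}
Let $Q$ be general of the form (\ref{blockQ}). Suppose that for each $\alpha$ there are at least $75$
indices $\beta$ with $Q_{\alpha\beta}\neq0$. If $E_\varphi$ vanishes on all block syzygies, then
$\varphi$ is trivial.
\end{lem}

\begin{proof}
Fix $\alpha$. Let $\zeta:S^2V_\alpha\to V_\alpha$ be the restriction of $\varphi$. For $\beta\neq\alpha$ let
$\eta_\beta:Q_{\alpha\beta}\to V_\beta$ be the restriction of $\varphi_\beta$. By Lemma \ref{lem:support},
these maps, taken for all $\alpha$, determine $\varphi$. For $w\in V_\alpha$ and
$g=\sum_kx_ky_k\in Q_{\alpha\beta}$ they satisfy
\begin{equation}\label{weight}
w\,\eta_\beta(g)-\sum_k\zeta(wx_k)y_k\in Q_{\alpha\beta}.
\end{equation}
The $\partial_\xi$ with $\xi\in V_\alpha^*$ give a $d_\alpha$-dimensional space of solutions of
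(\ref{weight}). We have to show that there are no others, and it suffices to do this for one choice of
the $Q_{\alpha\beta}$.

For each $\beta$ choose a hyperplane $U_\beta\subset V_\alpha$ and a nonzero $u_\beta\in U_\beta$.
Take $Q_{\alpha\beta}\subset U_\beta V_\beta$, which is possible as $d_\alpha-1\geq\frac23d_\alpha$. If
$Q_{\alpha\beta}\neq0$, let it contain a nonzero element $g=u_\beta y$. Then (\ref{weight}) with
$w=u_\beta$ gives the linear condition $\zeta(u_\beta^2)\in U_\beta$.

The space of all $\zeta$ has dimension at most $15\cdot5=75$. So we can choose the pairs $(u_\beta,U_\beta)$ such
that these conditions imply $\zeta(u^2)\in U$ for \emph{every} hyperplane $U$ and every $u\in U$. Then
$\zeta(u^2)$ is a multiple of $u$ for all $u$. In coordinates this reads $u_i\zeta(u^2)_j=u_j\zeta(u^2)_i$.
Hence $\zeta(u^2)=2\xi(u)u$ for a linear form $\xi$.

After subtracting $\partial_\xi$ we have $\zeta=0$.
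Now (\ref{weight}) with $w\notin U_\beta$ gives $\eta_\beta=0$.
\end{proof}

The number of block syzygies is quadratic in $m$. We now combine them into about $3m/2$ syzygies.

\begin{lem}\label{lem:few}
Let $Q$ be general of the form (\ref{blockQ}), with $\dim Q_{\alpha\beta}\leq\frac13d_\alpha d_\beta$ for all
pairs. Then there are $3\lfloor m/2\rfloor+123$ syzygies of $Q$ with the following property: if
$E_\varphi$ vanishes on them, then it vanishes on all block syzygies.
\end{lem}

\begin{proof}
We use the following observation three times. Let $t_1,\ldots,t_N$ be syzygies. Suppose we already know
that, for each pair $\{\alpha,\beta\}$, at most $k$ of the $E_\varphi(t_j)$ have a nonzero component in
$W_{\alpha\beta}$. If $E_\varphi$ vanishes on the $k$ syzygies $\sum_jj^it_j$, $0\leq i<k$, then it vanishes
on every $t_j$. Indeed, in each $W_{\alpha\beta}$ we get a Vandermonde system with at most $k$ unknowns.

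\emph{Step 1.} Take bases of all $Z_\alpha$. We have $E_\varphi(Z_\alpha)\subset\bigoplus_\gamma W_{\alpha\gamma}$,
so the observation applies with $k=8+40=48$. Hence $48$ syzygies force $E_\varphi(Z_\alpha)=0$, and thus
$\varphi(S^2V_\alpha)\subset V_\alpha$, for all $\alpha$. From now on we therefore have
\begin{equation}\label{row}
E_\varphi(\rho(w\otimes g))\in w\varphi(g)+W_{\alpha\beta}\qquad(w\in V_\alpha,\ g\in Q_{\alpha\beta}).
\end{equation}

\emph{Step 2.} Take bases of the spaces $\rho(V_\alpha\otimes Q_{\alpha\infty})$, $\alpha\in\Z/m$. Each has at
most $15$ elements. By (\ref{row}) the observation applies with $k=30$. By Lemma \ref{lem:support}, $30$
more syzygies force $\varphi(Q_{\alpha\infty})\subset V_\alpha+V_\infty$.

\emph{Step 3.} Fix an integer $h$ with $1\leq h\leq m/2$. For $\alpha\in\Z/m$ and $c\in\Z/3$ choose
$T_{\alpha,c}\in V_\alpha\otimes Q_{\alpha,\alpha+h}$, and form the three syzygies
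$\sum_\alpha\rho(T_{\alpha,c})$. We claim that for a general choice they force
\begin{equation}\label{near}
\varphi(Q_{\alpha,\alpha+h})\subset V_{\alpha-h}+V_\alpha+V_{\alpha+h}\qquad(\alpha\in\Z/m).
\end{equation}
Let $\gamma\neq\alpha,\alpha\pm h$. By (\ref{row}), the components of the three equations in
$W_{\alpha\gamma}$ are
\begin{equation}\label{core}
(1\otimes\varphi_\gamma)T_{\alpha,c}+(1\otimes\varphi_\alpha)T_{\gamma,c}\equiv0\pmod{Q_{\alpha\gamma}}.
\end{equation}
Here the tensors are multiplied out, and the second term is absent if $\gamma=\infty$. The unknowns are the
restriction of $\varphi_\gamma$ to $Q_{\alpha,\alpha+h}$ and, if $\gamma\neq\infty$, that of $\varphi_\alpha$ to
$Q_{\gamma,\gamma+h}$. The choices of the subspaces and of the tensors form an irreducible variety. So it
suffices to find one choice for which (\ref{core}) has only the zero solution.

Give $V_\alpha$, $\alpha\in\Z/m$, a basis $x_{\alpha,c}$, $c\in\Z/3$, and call $c$ the colour of $x_{\alpha,c}$.
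Colour a basis of $V_\infty$ arbitrarily. In $V_\alpha V_\beta$ there are $\frac13d_\alpha d_\beta$ products of
two basis vectors of equal colour. Let $Q_{\alpha\beta}$ be spanned by the required number of them. Set
$g_{\alpha,c}=x_{\alpha,c}x_{\alpha+h,c}$ if this product lies in $Q$, and $g_{\alpha,c}=0$ otherwise. Take
$$T_{\alpha,c}=x_{\alpha,c}\otimes g_{\alpha,c}+2\,x_{\alpha,c+1}\otimes g_{\alpha,c+2}.$$

Suppose that $\gamma\neq\infty$. Let $a_{i,j}$ be the coefficient of $x_{\gamma,j}$ in $\varphi(g_{\alpha,i})$,
and $b_{i,j}$ that of $x_{\alpha,j}$ in $\varphi(g_{\gamma,i})$. The coefficients of
$x_{\alpha,c}x_{\gamma,c+2}$, $x_{\alpha,c+1}x_{\gamma,c+2}$ and $x_{\alpha,c}x_{\gamma,c+1}$ in (\ref{core}) give
$$a_{c,c+2}=0,\qquad a_{c+2,c+2}=0,\qquad a_{c,c+1}+2b_{c+2,c}=0.$$
The same equations hold with $a$ and $b$ interchanged. So
$a_{c,c+1}=-2b_{c+2,c}=4a_{c+1,c+2}$ for all $c$, whence $a_{c,c+1}=64a_{c,c+1}$. It follows that all
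$a_{i,j}$ and $b_{i,j}$ vanish.

Suppose that $\gamma=\infty$, and let $z\in V_\infty$ be a basis vector of colour $j$. For $c\neq j$, the
coefficient of $x_{\alpha,c}z$ shows that $z$ does not occur in $\varphi(g_{\alpha,c})$. For $c=j+1$, the
coefficient of $x_{\alpha,c+1}z$ shows that $z$ does not occur in $\varphi(g_{\alpha,j})$. This proves the claim.

Doing this for all $h$ uses $3\lfloor m/2\rfloor$ syzygies.

\emph{Step 4.} For each pair $\{\alpha,\beta\}$ take bases of $\rho(V_\alpha\otimes Q_{\alpha\beta})$ and
$\rho(V_\beta\otimes Q_{\alpha\beta})$. A pair $\{\alpha,\infty\}$ gives at most $40$ syzygies, and by Step 2
their values lie in $W_{\alpha\infty}$. The other pairs have the form $\{\alpha,\alpha+h\}$ with
$1\leq h\leq m/2$, and give at most $9+9$ syzygies. By (\ref{row}) and (\ref{near}), for $h<m/2$ the
values of these two groups lie in
$$W_{\alpha,\alpha+h}+W_{\alpha-h,\alpha}\qquad\text{and}\qquad W_{\alpha,\alpha+h}+W_{\alpha-h,\alpha+h}$$
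respectively. For $h=m/2$ they lie in $W_{\alpha,\alpha+h}$.

With $1\leq h<m/2$, a given pair can be written
as $\{\alpha-h,\alpha\}$ in at most one way, and as $\{\alpha-h,\alpha+h\}$ in at most two ways. So the
observation applies with $k=18+9+2\cdot9=45$. As $48+30+45=123$, we are done.
\end{proof}

\section{Quadrics that generate all cubics}\label{sec:cubics}

In this section we construct a generating space of the smallest dimension allowed by
(\ref{qbound}), together with some of its syzygies.

Let $Y$ be a space with basis $y_0,y_1,y_2$. We set
$$P_{YY}=\langle y_0^2-y_1^2,\ y_1^2-y_2^2,\ y_0y_1+y_1y_2+y_2y_0\rangle,\qquad f_Y=y_0^2,$$
and $K_Y=\langle y_0-y_1,\ y_1-y_2\rangle$. Reducing modulo $y_i$ we see that
\begin{equation}\label{lefschetz}
S^2Y=y_iY\oplus P_{YY}\qquad(i=0,1,2).
\end{equation}
Modulo $YP_{YY}$ we have $y_iy_j^2\equiv y_if_Y$ for all $i,j$. Multiplying the third generator by the
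variables gives $y_if_Y+y_jf_Y+y_0y_1y_2\equiv0$ for $i\neq j$. Hence the three elements $y_if_Y$ are
congruent, and
\begin{equation}\label{cube}
K_Yf_Y\subset YP_{YY},\qquad S^3Y=YP_{YY}+Yf_Y.
\end{equation}

\begin{lem}\label{lem:pieces}
Let $X,Y,Z$ be independent spaces of variables, with $\dim Y=\dim Z=3$ and $\dim X=k\in\{2,3,4,5\}$. Let
$P_{XY}\subset XY$ and $P_{XZ}\subset XZ$ be general of dimension $k$, and $P_{YZ}\subset YZ$ general of
dimension $3$. If $k=3$ let $P_{XX}$ be defined as above. If $k=2,4,5$ let $P_{XX}\subset S^2X$ be general of
dimension $2,5,7$ respectively. Then
\begin{enumerate}
\item $XYZ=ZP_{XY}+YP_{XZ}+XP_{YZ}$,
\item $X\cdot S^2Y=YP_{XY}+XP_{YY}$,
\item $Y\cdot S^2X=XP_{XY}+YP_{XX}$.
\end{enumerate}
\end{lem}

\begin{proof}
For each statement it suffices to give one example.

(1) For $k=2$ take
$$P_{XY}=\langle x_1y_0-x_0y_1,\ x_1y_1-x_0y_2\rangle,\qquad P_{XZ}=\langle x_1z_0-x_0z_1,\ x_1z_1-x_0z_2\rangle,$$
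and $P_{YZ}=\langle y_0z_0,y_1z_1,y_2z_2\rangle$. Modulo the first two spaces, $x_iy_jz_l$ depends only on
$i+j+l\in\{0,\ldots,5\}$. Each of these values is attained by a monomial $x_iy_jz_j$.

For $k=3$ read the indices modulo $3$. Let $P_{XY}$, $P_{YZ}$, $P_{XZ}$ be spanned respectively by
$$x_iy_{i+1}-x_{i+1}y_i,\qquad y_iz_{i+1}-2y_{i+1}z_i,\qquad z_ix_i-3z_{i+1}x_{i-1}\qquad(i\in\Z/3).$$
Give $x_iy_jz_l$ the label $(j-i,\ l-j,\ i+1-l)\in(\Z/3)^3$. Each label with sum $1$ belongs to three
monomials. Up to a cyclic permutation these labels are $(0,0,1)$, $(1,1,2)$ and $(2,2,0)$.

Suppose that entry number $c\in\{1,2,3\}$ of a label $\ell$ is $1$. Then the $c$-th family of relations
gives a bijection $\mu\mapsto\mu'$, from the monomials with label $\ell$ to those with label $\ell+(1,1,1)$,
such that $\mu\equiv c\mu'$. From $(1,1,2)$ to $(2,2,0)$ there are two such bijections, with different
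positive factors. So each monomial with label $(2,2,0)$ is congruent to a multiple of itself by a factor
different from $1$, and hence to $0$. Then the monomials with labels $(1,1,2)$ and $(0,0,1)$ are congruent to
$0$ as well. The cyclic permutations of these labels are treated in the same way.

For $k=4,5$ write $X$ as a direct sum of spaces of dimensions $2,2$ or $2,3$, and take direct sums for
$P_{XY}$ and $P_{XZ}$.

(2) Take $P_{XY}=Xy_0$ and use (\ref{lefschetz}).

(3) For $k=3$ this is (2). For $k=2$ take $P_{XX}=\langle x_0^2,x_1^2\rangle$ and $P_{XY}$ as in (1).

For $k=5$ write $X=X'\oplus X''$, with summands of dimensions $2$ and $3$. Take
$P_{XX}=P_{X'X'}\oplus P_{X'X''}\oplus P_{X''X''}$ and $P_{XY}=P_{X'Y}\oplus P_{X''Y}$. The three pieces
$Y\cdot S^2X'$, $X'X''Y$ and $Y\cdot S^2X''$ are covered by the cases already done.

For $k=4$ let $p_1,\ldots,p_4$ be a basis of $X^*$, and $p_5=-p_1-\cdots-p_4$. Let $P_{XX}$ consist of the
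quadrics vanishing at the five $p_i$. It has dimension $5$, and evaluation at the $p_i$ identifies
$(Y\cdot S^2X)/YP_{XX}$ with $Y^5$. Let $P_{XY}$ be the image of a general linear map $M:\C^4\to X\otimes Y$,
and set $M_i=(p_i\otimes1)M$. Then all $M_i:\C^4\to Y$ are surjective. As $M_1,\ldots,M_4$ can be chosen
freely, their kernels span $\C^4$.

A linear form $(\omega_1,\ldots,\omega_5)$ on $Y^5$ vanishes on $XP_{XY}$
precisely if $\sum_ip_i\otimes\omega_iM_i=0$. This means that $\omega_iM_i$ does not depend on $i$. This
common form vanishes on all the kernels, so it is zero. Hence all $\omega_i$ are zero.
\end{proof}

We return to the decomposition of $V$. For the blocks of dimension $3$ we fix a basis, and define
$P_{\alpha\alpha}$, $f_\alpha$ and $K_\alpha$ as above. If $e=4$ or $5$, let
$P_{\infty\infty}\subset S^2V_\infty$ be general of dimension $5$ or $7$, and set $f_\infty=0$. In these
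cases $V_\infty P_{\infty\infty}=S^3V_\infty$, by the theorem of Hochster and Laksov. For $\alpha\neq\beta$
let $P_{\alpha\beta}\subset V_\alpha V_\beta$ be general of dimension $\frac13d_\alpha d_\beta$. Set
$$f=\sum_\alpha f_\alpha,\qquad P^0=\langle f\rangle\oplus\bigoplus_\alpha P_{\alpha\alpha},\qquad
P=P^0\oplus\bigoplus_{\{\alpha,\beta\}}P_{\alpha\beta}.$$
By Lemma \ref{lem:pieces}, $VP$ contains every monomial that involves at least two blocks. So it contains
$V_\alpha f_\alpha$, and by (\ref{cube}) also $S^3V_\alpha$. Therefore $P$ is generating. Furthermore,
\begin{equation}\label{dimP}
\dim P=1+\frac{3m(m+1)}{2}+em+\Big\lfloor\frac{(e+1)(e+2)}{6}\Big\rfloor
=1+\Big\lfloor\frac{(d+1)(d+2)}{6}\Big\rfloor.
\end{equation}

Let $\alpha\in\Z/m$ and $v\in K_\alpha$. Let $\beta\neq\alpha$ be such that $d_\beta=3$. By
Lemma \ref{lem:pieces}(2) the multiplication
\begin{equation}\label{iso}
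(V_\beta\otimes P_{\alpha\beta})\oplus(V_\alpha\otimes P_{\beta\beta})\to V_\alpha\cdot S^2V_\beta
\end{equation}
is surjective. Both sides have dimension $18$, so it is bijective. Let
$s_\beta(v)\in V_\beta\otimes P_{\alpha\beta}$ be the first component of the preimage of $vf_\beta$. By
(\ref{cube}) we also have $vf_\alpha\in V_\alpha P_{\alpha\alpha}$. Adding these expressions and subtracting
$v\otimes f$ we get a syzygy
\begin{equation}\label{sv}
s(v)\in\sum_\beta s_\beta(v)+V\otimes P^0
\end{equation}
of $P$. Note that it involves a space $P_{\beta\gamma}$, $\beta\neq\gamma$, only if $\alpha\in\{\beta,\gamma\}$.

\begin{lem}\label{lem:forms}
Let $\alpha,\beta,\gamma\in\Z/m$ be distinct, let $v_1,v_2$ be a basis of $K_\alpha$, and let $P_{\alpha\beta}$,
$P_{\alpha\gamma}$ be general. Let $H_1,H_2$ be bilinear forms on $V_\beta\times V_\gamma$ such that
$$\sum_{j=1}^2H_j\big(\lambda(s_\beta(v_j)),z\big)=0,\qquad\sum_{j=1}^2H_j\big(y,\lambda'(s_\gamma(v_j))\big)=0$$
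for all $\lambda\in P_{\alpha\beta}^*$, $\lambda'\in P_{\alpha\gamma}^*$, $y\in V_\beta$ and $z\in V_\gamma$. Then
$H_1=H_2=0$.
\end{lem}

\begin{proof}
The condition is open on the set where (\ref{iso}) is bijective for $\beta$ and for $\gamma$. So we need one
example in this set. Let $y_i$ and $z_i$ be the fixed bases of $V_\beta$ and $V_\gamma$. Let $x_i'$ and $x_i''$ be
two general bases of $V_\alpha$, with dual bases $\xi_i'$ and $\xi_i''$. Let $P_{\alpha\beta}$ be spanned by the
$x_i'y_i$, and $P_{\alpha\gamma}$ by the $x_i''z_i$. By (\ref{lefschetz}) the maps (\ref{iso}) are bijective.
As $f_\beta\equiv y_i^2$ modulo $P_{\beta\beta}$, we get
$$s_\beta(v)=\sum_i\xi_i'(v)\,y_i\otimes x_i'y_i,$$
and similarly for $\gamma$.

Set $H(y,z)=H_1(y,z)v_1+H_2(y,z)v_2\in K_\alpha$. The equations say that $\xi_i'$
and $\xi_l''$ both vanish on $H(y_i,z_l)$. These two forms are independent on the plane $K_\alpha$. So $H=0$.
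\end{proof}

\section{Algebras of type $(d,r)$ with $d\geq1200$}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
As $d\geq1200$ we have $m\geq399$. Set
$$D=\sum_{\{\alpha,\beta\}}d_\alpha d_\beta=\tfrac12(d^2-9m-e^2).$$
A space of the form (\ref{blockQ}) has codimension $D-\sum\dim Q_{\alpha\beta}$. Since $9m+e^2\geq3d$, we have
$D/3\leq d(d-3)/6\leq r$. We distinguish two cases.

In the first case $r\leq2D/3$. Then we can choose the numbers $\dim Q_{\alpha\beta}$ between
$\frac13d_\alpha d_\beta$ and $\frac23d_\alpha d_\beta$ such that $Q$ has codimension $r$. A general such $Q$
is generating, by Lemma \ref{lem:pieces}(1) and because it contains all $S^2V_\alpha$. By Lemma \ref{lem:all}
its equations have only trivial solutions. So Lemma \ref{lem:tangent} applies.

In the second case $r>2D/3$. Then
$$r-\tfrac23D<\tfrac13(9m+e^2-1)\leq3m+8.$$
Choose a subset $B\subset\Z/m$ with $b=\lceil\sqrt{2m}\,\rceil+1$ elements. We have
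$3b(b-1)/2\geq3m+\frac32\sqrt{2m}\geq3m+8$. So there is a space $Q$ of the form (\ref{blockQ}), of
codimension $r$, such that
$$Q_{\alpha\beta}=P_{\alpha\beta}\ \text{ if }\{\alpha,\beta\}\not\subset B,\qquad
\dim Q_{\alpha\beta}\leq3\ \text{ if }\{\alpha,\beta\}\subset B.$$
We take $P$ and the remaining $Q_{\alpha\beta}$ general, so that the results of Sections \ref{sec:blocks} and
\ref{sec:cubics} all hold.

For each $\alpha\in\Z/m$ outside $B$ take the syzygies $s(v_1),s(v_2)$ of
(\ref{sv}), where $v_1,v_2$ is a basis of $K_\alpha$. This gives $\sigma=2(m-b)$ syzygies
$s_1,\ldots,s_\sigma$ of $P$. They do not involve the $P_{\beta\gamma}$ with $\beta\neq\gamma$ both in $B$, and
$P^0\subset Q$. So they lie in $Z(Q)$. We check the three conditions of Lemma \ref{lem:exchange}.

(1) By (\ref{qbound}) and (\ref{dimP}) we have $q\geq\dim P$. Any $Q'\in G$ containing $P$ will do.

(2) Let $F_1,\ldots,F_\sigma$ be as in that condition. Fix $\alpha\in\Z/m$ outside $B$, and number the
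syzygies such that $s_1,s_2$ belong to $\alpha$. Let $\beta,\gamma\in B$ be distinct, and $u\in V$. Define
$H_j(y,z)=F_j(yzu)$ for $j=1,2$, $y\in V_\beta$ and $z\in V_\gamma$.

Let $\lambda\in P_{\alpha\beta}^*$, extended by zero on the other summands of (\ref{blockQ}). None of our
syzygies belongs to $\beta$. So by (\ref{sv}) we have $\lambda(s_j)=0$ for $j>2$, and
$\lambda(s_j)=\lambda(s_\beta(v_j))$ for $j=1,2$. Taking $a=zu$ we get the first equation of
Lemma \ref{lem:forms}. The second one follows in the same way. Hence $H_1=H_2=0$.

We conclude that every $F_j$ vanishes on $V_\beta V_\gamma V$ for all distinct $\beta,\gamma\in B$. All other
monomials lie in $VQ$. This is clear if a block is repeated, and otherwise it follows from
Lemma \ref{lem:pieces}(1). So all $F_j$ are zero.

(3) Since $m-b\geq76$, Lemma \ref{lem:all} applies to $Q$. Together with Lemma \ref{lem:few} it gives
$3\lfloor m/2\rfloor+123$ syzygies that leave only the trivial solutions. For $m\geq399$ we have
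$m/2\geq2\sqrt{2m}+127\geq2b+123$. So the number of these syzygies is at most $\sigma$, and we complete the
list with zeros.

Now Lemmas \ref{lem:exchange} and \ref{lem:tangent} finish the proof.
\end{proof}

Combining this with \cite{SHA} we get the following table, for $d\geq1200$.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
range of $r$ & $\cA_{d,r}$ is a component & reference\\
\hline
$r=1,2$ & no & \cite{SHA}\\
$3\leq r\leq\frac16(d-1)(d-2)+2$ & yes & \cite{SHA}\\
$\frac16(d-1)(d-2)+2<r<\frac13(d^2-1)$ & yes & Theorem \ref{main}\\
$r>\frac13(d^2-1)$ & no & \cite{SHA}, and below\\
\hline
\end{tabular}
\end{center}

Remarks:
\begin{itemize}
\item For completeness we give the argument for the last line. By (\ref{qbound}) and a dimension count, for every
$Q$ there is a nonzero $F\in(S^3V)^*$ vanishing on $VQ$. As $r>d$, there is a nonzero $a\in W$ with $F(Va)=0$.
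On $V\oplus W$ keep the product $V\times V\to W$ and the rule $W^2=0$, and set $v\cdot w=tF(vw)a$ for
$v\in V$, $w\in W$. This product is commutative and associative. For $t\neq0$ the cube of the algebra is nonzero. So
every algebra of type $(d,r)$ is a limit of algebras outside $\cA_{d,r}$.
\item If $r=(d^2-1)/3$, then $V\otimes Q\to S^3V$ is bijective for general $Q$, by the theorem of Hochster and Laksov.
So every linear map $Q\to V$ extends to an element of $\Hom_S(I,S/I)$ of degree $-1$. The tangent space
therefore has dimension at least $qr+qd>\dim\cH_{d,r}$, and $\cH_{d,r}$ is not a generically reduced component.
Together with the previous remark this shows that the upper bound in Theorem \ref{main} is sharp.
\end{itemize}

\end{document}
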